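\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\Fqb}{\overline{\mathbf{F}}_q}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\half}{\tfrac12}
\newcommand{\sump}{\sideset{}{^+}\sum}

\title{Non-vanishing of three Dirichlet $L$-functions in toroidal families}
\author{Claude}
\date{Autonomous unpublished manuscript}

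\begin{document}

\begin{abstract}
Let $a,b,c$ be non-zero integers. We prove that $L(\chi^a,\frac12)$, $L(\chi^b,\frac12)$ and $L(\chi^c,\frac12)$ are all non-zero for a positive proportion of the characters $\chi$ modulo any large prime $q$. Fouvry, Kowalski, Michel and Sawin had found $\gg q/(\log q)^{12}$ such characters, and had pointed out that a positive proportion would follow from a conjecture on monomial congruences. We avoid the conjecture by taking an upper bound sieve as mollifier. The exponents $a,b,c$ may grow like a small power of $q$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

No Dirichlet $L$-function is believed to vanish at $s=\frac12$. Balasubramanian and Murty \cite{BM} showed that $L(\chi,\frac12)\neq0$ for a positive proportion of the characters to a large prime modulus $q$. Iwaniec and Sarnak \cite{IS} obtained the proportion $\frac13$, which has since been improved several times. For three $L$-functions at once, Zacharias \cite{Z2} obtained a positive proportion in the case of the translates $L(\chi,\frac12)$, $L(\chi\omega_1,\frac12)$, $L(\chi\omega_2,\frac12)$.

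Fouvry, Kowalski and Michel \cite{FKM} introduced the \emph{toroidal families}, in which translates of $\chi$ are replaced by powers of $\chi$. For two powers, a positive proportion of simultaneous non-vanishing is due to Berta and zur Verth \cite{BV}. For three fixed powers, Fouvry, Kowalski, Michel and Sawin \cite[Corollary 1.4]{FKMS2} proved that
\begin{equation}\label{old}
\left|\left\{\chi \ (\mathrm{mod}\ q) : L(\chi^a,\half)L(\chi^b,\half)L(\chi^c,\half)\neq0\right\}\right|\gg_{a,b,c}\frac{q}{(\log q)^{12}}.
\end{equation}
Their argument rests on a lower bound for the average of this product. An asymptotic formula would require an upper bound for the number of solutions of $l^am^bn^c\equiv\pm1 \pmod q$ in small boxes, which they formulate as Conjecture~$\mathscr P$. In the remark following their corollary, they observe that a variant of this conjecture, known when $a=b$, would give a positive proportion in \eqref{old}.

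In this paper we obtain a positive proportion unconditionally, for every triple. Put
$$g=(a,q-1)\,(b,q-1)\,(c,q-1).$$

\begin{theorem}\label{ThmMain}
There are absolute constants $\eta>0$ and $q_0$ with the following property. For every prime $q\geqslant q_0$ and all integers $a,b,c$ with $1\leqslant|a|,|b|,|c|\leqslant q^{1/10000}$,
$$\left|\left\{\chi\ (\mathrm{mod}\ q) : |L(\chi^a,\half)|,\ |L(\chi^b,\half)|,\ |L(\chi^c,\half)|\geqslant\frac{\eta}{g^3\sqrt{\log q}}\right\}\right|\geqslant\frac{\eta}{g}\,q.$$
\end{theorem}

Since $g\leqslant|abc|$, this is a positive proportion for any fixed triple. When $g$ stays bounded, the proportion does not deteriorate as the exponents grow. We may also confine $\chi$ to a subgroup.

\begin{theorem}\label{ThmSub}
Under the hypotheses of Theorem \ref{ThmMain}, every subgroup of index $k\leqslant q^{1/10000}$ in the group of characters modulo $q$ contains at least $\eta q/(gk^4)$ characters such that $L(\chi^a,\frac12)L(\chi^b,\frac12)L(\chi^c,\frac12)\neq0$.
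\end{theorem}

Both statements follow from two moment estimates, in which the mollifier is built from Selberg's $\Lambda^2$-sieve. Fix a smooth function $f:\R\to\R$, supported in $[-1,1]$, with $f(0)=1$. Let $R=q^{1/10000}$ and
\begin{equation}\label{DefMollifier}
\rho_d=\mu(d)f\left(\frac{\log d}{\log R}\right),\qquad \lambda_d=\sum_{[d_1,d_2]=d}\rho_{d_1}\rho_{d_2},\qquad \Mc(\chi)=\sum_{d\leqslant R^2}\frac{\lambda_d\chi(d)}{\sqrt d}.
\end{equation}
The purpose of this choice is that
\begin{equation}\label{Theta}
\theta(n):=\sum_{d\mid n}\lambda_d=\Big(\sum_{d\mid n}\rho_d\Big)^2\geqslant0,\qquad\theta(1)=1.
\end{equation}
We write $\Xc(\chi)=L(\chi,\frac12)\Mc(\chi)$ for the mollified central value.

\begin{theorem}\label{ThmCubic}
Let $q$ be a large prime and $a,b,c$ positive integers with $r:=a+b+c<q$. Let $\Hc$ be a group of even characters, of index $k$ in the group of all characters modulo $q$. Let $\Hc^*$ be the set of $\chi\in\Hc$ for which $\chi^a,\chi^b,\chi^c$ are non-trivial. Then
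$$\operatorname{Re}\frac1{|\Hc|}\sum_{\chi\in\Hc^*}\Xc(\chi^a)\Xc(\chi^b)\Xc(\chi^c)\geqslant1-O\big(kr^3q^{-1/2000}\big),$$
with an absolute implied constant.
\end{theorem}

\begin{theorem}\label{ThmFourth}
Let $\sum^+$ denote a sum over the even non-trivial characters modulo a large prime $q$. There is an absolute constant $C$ such that
$$\sump_{\chi}|\Xc(\chi)|^4\leqslant Cq\qquad\text{and}\qquad\sump_\chi|\Mc(\chi)|^2\leqslant Cq\log q.$$
\end{theorem}

\begin{remark}
Theorem \ref{ThmCubic} is only an inequality. We prove neither Conjecture $\mathscr P$ nor an asymptotic formula for the cubic moment, and we have not computed $\eta$.
\end{remark}

\begin{remark}
The estimate \eqref{old} depends on the bounds of \cite{FKMS1} for multilinear sums of trace functions, where the dependence on the complexity of the sheaf, and hence on $a,b,c$, is not explicit. We prove a substitute, Proposition \ref{PropTri}, with polynomial dependence. It requires no information on monodromy groups.
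\end{remark}

\subsection{From moments to non-vanishing}
We compare the mollified cubic moment with the mollified fourth moment through H\"older's inequality, as in \cite[\S1.1]{Z2}.

\begin{proof}[Proof of Theorems \ref{ThmMain} and \ref{ThmSub}]
Since $L(\overline\chi,\frac12)=\overline{L(\chi,\frac12)}$, we may suppose that $a,b,c$ are positive. Let $\Hc$ consist of the even characters of the given subgroup, with $k=1$ in the case of Theorem \ref{ThmMain}. Its index is at most $2k$, so the error term in Theorem \ref{ThmCubic} is $O(q^{-1/10000})$. Let $\mathcal G$ be the set of $\chi\in\Hc^*$ with $|\Xc(\chi^a)\Xc(\chi^b)\Xc(\chi^c)|\geqslant\frac12$. For large $q$ we get
$$\frac{|\Hc|}4\leqslant\sum_{\chi\in\mathcal G}|\Xc(\chi^a)\Xc(\chi^b)\Xc(\chi^c)|\leqslant|\mathcal G|^{1/4}\,(gC^3q^3)^{1/4}.$$
The second inequality uses Theorem \ref{ThmFourth} and the fact that $\chi\mapsto\chi^j$ is $(j,q-1)$-to-one. Hence $|\mathcal G|\geqslant\eta_1q/(gk^4)$ with $\eta_1>0$ absolute, which is Theorem \ref{ThmSub}.

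Now let $k=1$ and $B\geqslant1$. By Theorem \ref{ThmFourth}, at most $6Cgq/B^2$ characters of $\Hc^*$ satisfy $|\Xc(\chi^j)|>B$ or $|\Mc(\chi^j)|>B\sqrt{\log q}$ for some $j\in\{a,b,c\}$. If $B$ is a large absolute multiple of $g$, this is at most half of $|\mathcal G|$. For the other characters of $\mathcal G$ and each $j\in\{a,b,c\}$, we have $|\Xc(\chi^j)|\geqslant1/(2B^2)$, and therefore $|L(\chi^j,\frac12)|\geqslant1/(2B^3\sqrt{\log q})$.
\end{proof}

\subsection{Sketch of the proof of Theorem \ref{ThmCubic}}
The product of the three $L$-functions has conductor $q^3$. As in \cite{FKMS2}, we express it as a sum of length $X$, slightly less than $q^2$, plus a dual sum of length slightly more than $q$. After averaging over $\chi$, the first sum runs over the solutions of a monomial congruence. It was observed in \cite{FKMS2} that its terms are non-negative, so that the unknown solutions may be discarded in a lower bound.

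A mollifier introduces signs, and this argument is lost. We recover it in two steps. First, the term $(d_1,d_2,d_3)$ of the mollifier is paired with the approximate functional equation of length $X/(d_1d_2d_3)$. The first sums then combine exactly into
$$\sum_{l,m,n}\frac{\theta(l)\theta(m)\theta(n)}{\sqrt{lmn}}\,\chi(l^am^bn^c)\,V\left(\frac{lmn}X\right).$$
Secondly, these coefficients are non-negative by \eqref{Theta}. It then has to be shown that a sieve still mollifies, which is the content of Theorem \ref{ThmFourth}.

The dual sums involve the function
\begin{equation}\label{DefK}
K(u)=\frac1q\sum_{\substack{x,y,z\in\Fq^\times\\ x^ay^bz^c=u}}e\left(\frac{x+y+z}q\right),\qquad u\in\Fq,
\end{equation}
which vanishes at $u=0$. We need a power saving in sums of $K(ul^am^bn^c)$ over boxes of volume close to $q$. This is obtained in Sections \ref{SecComplete} and \ref{SecBilinear}.

\subsection{Conventions}
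We write $e(x)=e^{2\pi ix}$ and fix $\delta=10^{-6}$. The prime $q$ is always larger than a suitable absolute constant. Implied constants do not depend on $q,a,b,c$ or $k$. They may depend on the smooth functions, such as $f$, that are fixed once and for all.

\section{Background on $L$-functions}

\subsection{Approximate functional equations}
For any character $\chi$ modulo $q$, let $\varepsilon(\chi)=q^{-1/2}\sum_{x\in\Fq^\times}\chi(x)e(x/q)$, so that $|\varepsilon(\chi)|\leqslant1$. If $\chi$ is even and non-trivial, then
\begin{equation}\label{FE}
L(\chi,\half-s)=\varepsilon(\chi)\left(\frac q\pi\right)^{s}\frac{\Gamma(\frac14+\frac s2)}{\Gamma(\frac14-\frac s2)}L(\overline\chi,\half+s).
\end{equation}

Fix a smooth function $V:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and supported in $[0,2]$. Its Mellin transform $\widetilde V$ is holomorphic apart from a simple pole of residue $1$ at $s=0$, and decays rapidly in vertical strips. Put
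\begin{equation}\label{DefVstar}
G(s)=-\pi^{-3s}\,\widetilde V(-s)\frac{\Gamma(\frac14+\frac s2)^3}{\Gamma(\frac14-\frac s2)^3},\qquad V^*(y)=\frac1{2\pi i}\int_{(1)}G(s)y^{-s}\,ds.
\end{equation}
In $\operatorname{Re}s>0$, the function $G$ is holomorphic and decays rapidly in vertical strips. Hence $V^*(y)\ll_By^{-B}$ for every $B>0$.

\begin{lemma}\label{LemAFE3}
Let $\chi$ be even with $\chi^a,\chi^b,\chi^c$ non-trivial. For every $Z>0$,
\begin{multline*}
L(\chi^a,\half)L(\chi^b,\half)L(\chi^c,\half)=\sum_{l,m,n\geqslant1}\frac{\chi(l^am^bn^c)}{\sqrt{lmn}}V\left(\frac{lmn}Z\right)\\
+\varepsilon(\chi^a)\varepsilon(\chi^b)\varepsilon(\chi^c)\sum_{l,m,n\geqslant1}\frac{\overline\chi(l^am^bn^c)}{\sqrt{lmn}}V^*\left(\frac{lmnZ}{q^3}\right).
\end{multline*}
\end{lemma}

\begin{proof}
The first sum is $\frac1{2\pi i}\int_{(1)}L(\chi^a,\frac12+s)L(\chi^b,\frac12+s)L(\chi^c,\frac12+s)\widetilde V(s)Z^s\,ds$. Move the contour to $\operatorname{Re}s=-1$, replace $s$ by $-s$, and apply \eqref{FE} to each factor.
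\end{proof}

For a single $L$-function, we need a weight that varies slowly on the logarithmic scale.

\begin{lemma}\label{LemAFE1}
There is a real sequence $\omega(n)$, depending on $q$, such that for every even $\chi\neq1$,
$$L(\chi,\half)=A(\chi)+\varepsilon(\chi)\overline{A(\chi)},\qquad A(\chi)=\sum_{n\geqslant1}\frac{\omega(n)\chi(n)}{\sqrt n}.$$
For every $B\geqslant1$ it satisfies $\omega(n)\ll_B(R\sqrt q/n)^B$, and
\begin{equation}\label{OmegaInt}
\omega(n)=\int_{\R}\psi(t)\,n^{-(1+it)/\log R}\,dt\qquad\text{with }\ \psi(t)\ll_B(1+|t|)^{-B}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a real even smooth function $\phi_0$, supported in $[-1,1]$, with integral $1$. Then $\Phi(w)=\int\phi_0(x)e^{wx}dx$ is entire and even, with $\Phi(0)=1$ and $\Phi(w)\ll e^{|\operatorname{Re}w|}$. By \cite[Theorem 5.3]{IK}, the identity holds with
$$\omega(n)=\frac1{2\pi i}\int_{(1)}\left(\frac q\pi\right)^{s/2}\frac{\Gamma(\frac14+\frac s2)}{\Gamma(\frac14)}\,\Phi(s\log R)\,n^{-s}\,\frac{ds}s.$$
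The first bound follows by moving to $\operatorname{Re}s=B$. For \eqref{OmegaInt}, put $s=(1+it)/\log R$. On this line $q^{s/2}$ and the gamma factor are bounded, and $\Phi(1+it)$ decays rapidly.
\end{proof}

\subsection{The twisted second moment}
We shall use the following theorem of Bui, Pratt, Robles and Zaharescu \cite[Theorem 1.1]{BPRZ}. They allow any length $q^\kappa$ with $\kappa<51/101$, and two independent shifts. We state only the case that we need.

\begin{theorem}\label{ThmBPRZ}
Let $\beta(n)$ be real numbers, supported on $n\leqslant q^{0.501}$, with $\beta(n)\ll_\epsilon n^\epsilon$ for every $\epsilon>0$. Put
$$Q_\beta(z)=\sum_{m,n\geqslant1}\beta(m)\beta(n)\frac{(m,n)^{1+2z}}{(mn)^{1+z}}.$$
There is $\delta_0>0$ such that, for $q$ prime and $0<|z|\ll1/\log q$,
\begin{multline*}
\frac2{q-3}\sump_\chi L(\chi,\half+z)L(\overline\chi,\half+z)\bigg|\sum_n\frac{\beta(n)\chi(n)}{\sqrt n}\bigg|^2\\
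=\zeta(1+2z)Q_\beta(z)+\left(\frac q\pi\right)^{-2z}\frac{\Gamma(\frac14-\frac z2)^2}{\Gamma(\frac14+\frac z2)^2}\,\zeta(1-2z)Q_\beta(-z)+O(q^{-\delta_0}).
\end{multline*}
\end{theorem}

\section{Complete exponential sums}\label{SecComplete}

In this section and the next, $a,b,c$ are positive integers with $\gcd(a,b,c)=1$ and $r=a+b+c<q$. Besides the function $K$ of \eqref{DefK}, we shall meet
$$\Pi(u)=\sum_{x^a=u}e\left(\frac xq\right),\qquad u\in\Fq^\times,$$
which satisfies $|\Pi(u)|\leqslant a$.

\subsection{Fourier transforms}

\begin{lemma}\label{LemFourier}
For $u\in\Fq^\times$ and $h,h'\in\Fq$, we have
\begin{align}
\sum_{n\in\Fq}K(un^c)e\left(\frac{hn}q\right)&\ll r\sqrt q,\label{FT1}\\
\sum_{m,n\in\Fq}K(um^bn^c)e\left(\frac{hm+h'n}q\right)&=q\,\Pi\big(u(-h)^{-b}(-h')^{-c}\big)+O(r\sqrt q).\label{FT2}
\end{align}
The term involving $\Pi$ is to be omitted if $hh'=0$.
\end{lemma}

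\begin{proof}
For $mn\neq0$, a change of variables gives
$$K(um^bn^c)=\frac1q\sum_{x^ay^bz^c=u}e\left(\frac{x+my+nz}q\right).$$
The left side of \eqref{FT1} is therefore
$$\frac1q\sum_{z\in\Fq^\times}(q\mathbf 1_{z=-h}-1)\sum_{x^ay^b=uz^{-c}}e\left(\frac{x+y}q\right).$$
Write $a=da'$ and $b=db'$ with $d=(a,b)$. The range of the inner sum is a disjoint union of at most $d$ level sets of $x^{a'}y^{b'}$. Each is parametrized bijectively by $t\mapsto(x_0t^{b'},y_0t^{-a'})$ with $t\in\Fq^\times$, and contributes at most $(a'+b')\sqrt q$ by Weil's bound. This proves \eqref{FT1}.

In the same way, the left side of \eqref{FT2} is
$$\frac1q\sum_{x^ay^bz^c=u}e\left(\frac xq\right)(q\mathbf 1_{y=-h}-1)(q\mathbf 1_{z=-h'}-1).$$
The product of the two indicators gives the main term. For fixed $y$, count the values of $z$ with the characters of order dividing $c$. The sum of $e(x/q)$ over $(x,z)$ becomes a combination of at most $c$ Gauss sums, so it is at most $c\sqrt q$ in modulus. The same holds with the roles of $(y,b)$ and $(z,c)$ exchanged. This bounds the other three terms.
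\end{proof}

\subsection{Sums of products}
Let $P$ be a Laurent polynomial in $n$ variables over $\Fq$, and let $\Delta$ be the convex hull of its exponents and the origin. For a face $\Gamma$ of $\Delta$, let $P_\Gamma$ be the sum of the terms of $P$ whose exponent lies in $\Gamma$. One says that $P$ is non-degenerate if, for each face $\Gamma$ not containing the origin, $P_\Gamma$ has no critical point in $(\Fqb^\times)^n$. The following consequence of Deligne's work is due to Adolphson and Sperber \cite{AS} and, in all characteristics, to Denef and Loeser \cite[Theorem 1.3]{DL}.

\begin{theorem}\label{ThmDL}
If $P$ is non-degenerate and $\dim\Delta=n$, then
$$\bigg|\sum_{t\in(\Fq^\times)^n}e\left(\frac{P(t)}q\right)\bigg|\leqslant n!\operatorname{Vol}(\Delta)\,q^{n/2}.$$
\end{theorem}

\begin{definition}
Let $\boldsymbol\gamma=(\gamma_1,\dots,\gamma_6)\in(\Fq^\times)^6$ and let $w\geqslant1$ be an integer. We call $\boldsymbol\gamma$ \emph{$w$-singular} if there are $\tau_i\in\Fqb$ with
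$$\tau_i^w=\gamma_i\quad(1\leqslant i\leqslant6),\qquad\tau_1+\tau_2+\tau_3=\tau_4+\tau_5+\tau_6.$$
This property is unchanged when $\boldsymbol\gamma$ is multiplied by a non-zero scalar. For $F:\Fq^\times\to\C$ we put
$$\mathcal C(F;\boldsymbol\gamma)=\sum_{y\in\Fq^\times}\prod_{i=1}^3F(\gamma_iy)\overline{F(\gamma_{i+3}y)}.$$
\end{definition}

\begin{lemma}\label{LemProducts}
\begin{enumerate}
\item[(1)] We have $|K(u)|\leqslant r$ for all $u$.
\item[(2)] If $\boldsymbol\gamma$ is not $r$-singular, then $\mathcal C(K;\boldsymbol\gamma)\ll r^5\sqrt q$.
\item[(3)] If $\boldsymbol\gamma$ is not $a$-singular, then $|\mathcal C(\Pi;\boldsymbol\gamma)|\leqslant a^5$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a general observation. Let $\mathcal N\subset\Z^N$ be a sublattice such that $\Lambda=\Z^N/\mathcal N$ is torsion-free. The equations $x^\nu=1$, $\nu\in\mathcal N$, define a split torus with character lattice $\Lambda$. On an $\Fq$-rational coset of this torus, a linear form $\sum\pm x_j$ becomes a Laurent polynomial $P$, whose exponents are the images $\mathbf e_j\in\Lambda$ of the basis vectors. A point $x$ of the coset is critical for $P_\Gamma$ exactly when
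\begin{equation}\label{Critical}
\big(\pm x_j\mathbf 1_{\mathbf e_j\in\Gamma}\big)_j\in\mathcal N\otimes\Fqb.
\end{equation}

(1) Let $u\neq0$ and take $\mathcal N=\Z(a,b,c)\subset\Z^3$. Then $\Delta$ is the triangle with vertices $\mathbf e_1,\mathbf e_2,\mathbf e_3$. It has the origin in its interior, and $2\operatorname{Vol}(\Delta)=a+b+c$. For a proper face, the vector in \eqref{Critical} is non-zero and has a zero coordinate, so it is not a multiple of $(a,b,c)$. Theorem \ref{ThmDL} gives $|K(u)|\leqslant r$.

(2) Let $s_i=1$ for $i\leqslant3$ and $s_i=-1$ for $i\geqslant4$. Then
$$q^6\,\mathcal C(K;\boldsymbol\gamma)=\sum_xe\bigg(\frac1q\sum_{i=1}^6s_i(x_{i1}+x_{i2}+x_{i3})\bigg),$$
where $x$ runs over the points of $(\Fq^\times)^{18}$ for which $y=x_{i1}^ax_{i2}^bx_{i3}^c/\gamma_i$ does not depend on $i$. Since $\gcd(a,b,c)=1$, this is a coset of the torus of dimension $13$ attached to
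$$\mathcal N=\Big\{(a\sigma_i,b\sigma_i,c\sigma_i)_{1\leqslant i\leqslant 6} : \sigma_i\in\Z,\ \sum_i\sigma_i=0\Big\}.$$
The eighteen exponents $\mathbf e_{ij}$ are distinct and generate $\Lambda$.

Suppose that $P_\Gamma$ has a critical point $x$, for a face $\Gamma$ not containing the origin. By \eqref{Critical}, there is an $i$ such that $\Gamma$ contains all of $\mathbf e_{i1},\mathbf e_{i2},\mathbf e_{i3}$. It then contains $(a\mathbf e_{i1}+b\mathbf e_{i2}+c\mathbf e_{i3})/r$. This point does not depend on $i$, and it is a convex combination with positive coefficients of each of the six triples. As $\Gamma$ is a face, it contains all eighteen exponents. Thus \eqref{Critical} reads
$$(x_{i1},x_{i2},x_{i3})=s_i\sigma_i\,(a,b,c),\qquad\sum_i\sigma_i=0,$$
with $\sigma_i\in\Fqb$. It follows that $a^ab^bc^c(s_i\sigma_i)^r=y\gamma_i$. Choose $t$ with $t^r=y/(a^ab^bc^c)$. The numbers $\tau_i=s_i\sigma_i/t$ show that $\boldsymbol\gamma$ is $r$-singular, contrary to the hypothesis. So $P$ is non-degenerate.

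The $\mathbf e_{ij}$ lie in an affine hyperplane, because the coordinates of each element of $\mathcal N$ add up to zero. By Carath\'eodory's theorem, $\Delta$ is covered by $O(1)$ simplices spanned by the origin and thirteen of the $\mathbf e_{ij}$. The normalized volume of such a simplex is, up to sign, a $5\times5$ minor of a basis matrix of $\mathcal N$, and is therefore $O(r^5)$. Theorem \ref{ThmDL} gives $q^6\mathcal C(K;\boldsymbol\gamma)\ll r^5q^{13/2}$.

(3) The sum $\mathcal C(\Pi;\boldsymbol\gamma)$ is the sum of $e(\sum s_ix_i/q)$ over the $x\in(\Fq^\times)^6$ such that $x_i^a/\gamma_i$ does not depend on $i$. Write $x_i=t_ix_1$, so that $t_1=1$ and $t_i^a=\gamma_i/\gamma_1$. There are at most $a^5$ choices for $(t_i)$. For each of them $\sum s_it_i\neq0$ by hypothesis, so the sum over $x_1$ equals $-1$.
\end{proof}

\section{Bilinear and trilinear forms}\label{SecBilinear}

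\subsection{A bilinear estimate}
We use the shift by products $uv$, which goes back to Vinogradov and Karatsuba and was applied to algebraic exponential sums in \cite{FI,FM}. Its role here is to make the singular sextuples rare.

\begin{proposition}\label{PropBi}
Let $w$ and $\ell$ be integers with $1\leqslant w,|\ell|\leqslant r$, such that $\ell/w$ is not a positive integer. Let $F:\Fq^\times\to\C$ satisfy $|F|\leqslant r$, and suppose that $\mathcal C(F;\boldsymbol\gamma)\ll r^6\Ec$ whenever $\boldsymbol\gamma$ is not $w$-singular. Let $16\leqslant J\leqslant q^{3/5}$, let $\alpha_j\ll1$ be supported on $1\leqslant|j|\leqslant J$, and let $\nu:\Fq^\times\to\C$ satisfy
$$\sum_y|\nu(y)|\ll Y,\qquad\sum_y|\nu(y)|^2\ll YZ.$$
Then
$$\mathcal B:=\sum_{y}\sum_j\nu(y)\alpha_jF(yj^\ell)\ll r^2JY\left\{\frac1{J^{1/2}}+\left(\frac{Z\Ec}Y+\frac{Zq\log q}{YJ^{3/2}}\right)^{1/6}\right\}.$$
\end{proposition}

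\begin{proof}
Let $U=\lfloor\sqrt J/2\rfloor$ and let $\Uc$ be the set of primes in $(U,2U]$, so that $|\Uc|\gg\sqrt J/\log q$. Replace $j$ by $j+uv$ and average over $u\in\Uc$ and $1\leqslant v\leqslant U$. The new variable satisfies $|j|\leqslant2J$. The terms with $u\mid j$ contribute $O(rJY/U)$, which is acceptable. Let $\mathcal P$ be the set of the remaining pairs $(j,u)$, so that $|\mathcal P|\ll J|\Uc|$, and put
$$S(j,u,y)=\sum_{v\leqslant U}\alpha_{j+uv}F\big(y(j+uv)^\ell\big),\qquad\mathcal S=\sum_{(j,u)\in\mathcal P}\sum_{y\in\Fq^\times}|S(j,u,y)|^6.$$
By H\"older's inequality,
\begin{equation}\label{Holder}
\mathcal B\ll\frac{rJY}U+\frac1{U|\Uc|}\big(J|\Uc|Y\big)^{2/3}\big(J|\Uc|YZ\big)^{1/6}\mathcal S^{1/6}.
\end{equation}
Expanding the sixth power gives
$$\mathcal S\ll\sum_{v_1,\dots,v_6\leqslant U}\ \sum_{(j,u)\in\mathcal P}\big|\mathcal C\big(F;((j+uv_i)^\ell)_i\big)\big|,$$
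where only the terms with every $j+uv_i$ invertible modulo $q$ occur. The sextuple here is $w$-singular if and only if $((t+v_i)^\ell)_i$ is, where $t=j/u\in\Fq$. The map $(j,u)\mapsto t$ is injective on $\mathcal P$. Indeed, the fractions $j/u$ are in lowest terms and $|ju'-j'u|\leqslant8JU<q$.

We claim that if some $v_i$ differs from the five others, then at most $6r^6$ values of $t$ are singular. The product
$$\prod_{\zeta_1^w=\dots=\zeta_6^w=1}(\zeta_1\tau_1+\zeta_2\tau_2+\zeta_3\tau_3-\zeta_4\tau_4-\zeta_5\tau_5-\zeta_6\tau_6)$$
is a homogeneous polynomial $\mathcal R$ of degree $w^5$ in $\tau_1^w,\dots,\tau_6^w$. The singular values of $t$ are zeros of the rational function $\mathcal R((t+v_1)^\ell,\dots,(t+v_6)^\ell)$, whose numerator has degree at most $6|\ell|w^5$. It remains to see that this function is not identically zero. Suppose for instance that $v_1$ is the isolated value, and treat $t$ as an indeterminate. For $i\neq1$, all $w$-th roots of $(t+v_i)^\ell$ lie in $\Fqb[[t+v_1]]$, by Hensel's lemma. A $w$-th root of $(t+v_1)^\ell$ has valuation $\ell/w$, which is negative or non-integral, so it does not lie in this ring. Hence no factor of the product vanishes, and the claim follows.

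There are $O(U^3)$ sextuples $(v_i)$ with no isolated value. For these, and for the singular values of $t$, we use the trivial bound $|\mathcal C|\leqslant r^6q$. Altogether
$$\mathcal S\ll r^6\big(J|\Uc|U^6\Ec+J|\Uc|U^3q+r^6U^6q\big)\ll r^{12}J|\Uc|U^6\left(\Ec+\frac{q\log q}{J^{3/2}}\right).$$
Inserting this in \eqref{Holder} completes the proof.
\end{proof}

\subsection{The trilinear estimate}

\begin{proposition}\label{PropTri}
Let $W_1,W_2,W_3$ be smooth functions supported in $[\frac12,2]$, with $W_i^{(j)}\ll_jq^{\delta j}$ for all $j\geqslant0$. Let $L,M,N\geqslant1$ satisfy $T:=LMN\leqslant q^{1.002}$, and let $u\in\Fq^\times$. Then
$$\mathcal T:=\sum_{l,m,n}W_1\left(\frac lL\right)W_2\left(\frac mM\right)W_3\left(\frac nN\right)K(ul^am^bn^c)\ll r^3T^{1/2}q^{1/2-1/1000}.$$
\end{proposition}

\begin{proof}
If $T\leqslant q^{0.998}$, the bound $|K|\leqslant r$ is enough. So let $q^{0.998}\leqslant T\leqslant q^{1.002}$. It suffices to prove that
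\begin{equation}\label{Goal}
\mathcal T\ll r^3Tq^{-0.002}.
\end{equation}
Since $K$ is symmetric in $a,b,c$, we may assume that $L\leqslant M\leqslant N$. The Fourier transforms of the weights satisfy $\widehat W_i(\xi)\ll_B(1+|\xi|q^{-\delta})^{-B}$. We distinguish three cases.

\medskip\noindent
(a) \emph{Suppose that $N\geqslant q^{0.5025}$.} By Poisson summation and \eqref{FT1}, the sum over $n$ is
$$\ll\frac Nq\left(1+\frac{q^{1+\delta}}N\right)r\sqrt q\ll rNq^{-0.0025+\delta}.$$
Summing trivially over $l$ and $m$ gives \eqref{Goal}.

\medskip\noindent
(b) \emph{Suppose that $N<q^{0.5025}$ and $L\geqslant q^{0.035}$.} Then $M\leqslant q^{1/2}$. Put
$$\nu(y)=\sum_{um^bn^c\equiv y}W_2\left(\frac mM\right)W_3\left(\frac nN\right).$$
For $A<q$, let $E(A)$ be the number of solutions of $x_1x_2\equiv x_3x_4\pmod q$ with $1\leqslant x_i\leqslant A$. The divisor bound gives $E(A)\ll q^\delta A^2(1+A^2/q)$. By orthogonality and the Cauchy--Schwarz inequality,
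\begin{align*}
\sum_y|\nu(y)|^2&\ll\frac1{q-1}\sum_\chi\Big|\sum_{m\leqslant2M}\chi^b(m)\Big|^2\Big|\sum_{n\leqslant2N}\chi^c(n)\Big|^2\\
&\leqslant\big(bc\,E(2M)E(2N)\big)^{1/2}\ll rq^{0.0025+\delta}MN.
\end{align*}
By Lemma \ref{LemProducts}, we may apply Proposition \ref{PropBi} with
$$F=K,\quad w=r,\quad\ell=a,\quad\Ec=\sqrt q,\quad J=2L,\quad Y=MN,\quad Z=rq^{0.0025+\delta}.$$
Here $J\leqslant2T^{1/3}$ and $Y\geqslant T^{2/3}\geqslant q^{0.66}$. Therefore
$$\frac\Ec Y\leqslant q^{-0.16},\qquad\frac q{YJ^{3/2}}\leqslant\frac{q}{TL^{1/2}}\leqslant q^{-0.0155}.$$
We obtain $\mathcal T\ll r^3Tq^{(-0.013+2\delta)/6}$, which implies \eqref{Goal}.

\medskip\noindent
(c) \emph{Suppose that $N<q^{0.5025}$ and $L<q^{0.035}$.} Then $q^{0.4605}\leqslant M\leqslant q^{0.501}$. Put $M'=q^{1+2\delta}/M$ and $N'=q^{1+2\delta}/N$, so that
$$q^{0.499}\leqslant M'\leqslant q^{0.54},\qquad q^{0.497}\leqslant N'\leqslant M'.$$
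Fix $l$ and apply Poisson summation to $m$ and $n$. The frequencies with $|h|>M'$ or $|h'|>N'$ are negligible. By \eqref{FT2}, the sum over $m,n$ equals
$$\frac{MN}q\sum_{\substack{1\leqslant|h|\leqslant M'\\1\leqslant|h'|\leqslant N'}}\widehat W_2\left(\frac{hM}q\right)\widehat W_3\left(\frac{h'N}q\right)\Pi\big(ul^a(-h)^{-b}(-h')^{-c}\big)+O\big(rq^{1/2+4\delta}\big).$$
Take $j=-h$ and $y=ul^a(-h')^{-c}$. Each $y$ arises from at most $c$ values of $h'$. By Lemma \ref{LemProducts}(3), Proposition \ref{PropBi} applies with
$$F=\Pi,\quad w=a,\quad\ell=-b,\quad\Ec=1,\quad J=M',\quad Y=N',\quad Z=r.$$
Now $1/Y\leqslant q^{-0.497}$ and $q/(YJ^{3/2})\leqslant(MN/q)\,J^{-1/2}\leqslant q^{-0.2475}$. Moreover $MNM'N'/q=q^{1+4\delta}$. The sum over $m,n$ is thus $O(r^3q^{1-0.041})$. Summing over $l$ gives $\mathcal T\ll r^3q^{0.994}$, and \eqref{Goal} follows because $T\geqslant q^{0.998}$.
\end{proof}

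\section{Proof of Theorem \ref{ThmFourth}}

The fourth moment was mollified in \cite{Z1}, with a mollifier of the classical shape. For the mollifier \eqref{DefMollifier} we need only an upper bound, and we deduce it from Theorem \ref{ThmBPRZ}. In this section $\sigma=1/\log R$.

\subsection{Reduction to Euler products}
We handle the sieve weights by Fourier expansion, as in \cite[Appendix D]{GT}. Write $e^xf(x)=\int_\R\phi(t)e^{-ixt}dt$, with $\phi$ a Schwartz function. For real $t_j$, put $u_j=(1+it_j)\sigma$. Then
\begin{equation}\label{LambdaInt}
\lambda_d=\iint_{\R^2}\phi(t_1)\phi(t_2)\,\mu(d)\prod_{p\mid d}x_p(t_1,t_2)\,dt_1dt_2,
\end{equation}
where $x_p(t_1,t_2)=p^{-u_1}+p^{-u_2}-p^{-u_1-u_2}$. If $\tau\geqslant2+\max|t_j|$, we have
\begin{equation}\label{xp}
|x_p|\leqslant3p^{-\sigma},\qquad x_p=1+O(\tau\sigma\log p).
\end{equation}

\begin{lemma}\label{LemEuler}
Let $\tau\geqslant2$ and $\gamma\in\{-1,1\}$. Suppose that $E_p=1+c_p/p+O(p^{-2})$, where $c_p\ll p^{-\sigma/2}$ for all primes $p$, and $c_p=\gamma+O(\tau\sigma\log p)$ for $p\leqslant R^{1/\tau}$. Then
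$$\prod_p|E_p|\ll\tau^{O(1)}(\log R)^\gamma.$$
\end{lemma}

\begin{proof}
We have $|1+w|\leqslant\exp(\operatorname{Re}w+\frac12|w|^2)$ for all $w\in\C$, so the product is $\ll\exp(\operatorname{Re}\sum_pc_p/p)$. Mertens' estimates give
$$\sum_{p\leqslant R^{1/\tau}}\frac{\tau\sigma\log p}p\ll1,\qquad\sum_{R^{1/\tau}<p\leqslant R}\frac1p\ll\log\tau,\qquad\sum_{p>R}\frac1{p^{1+\sigma/2}}\ll1.$$
Hence $\sum_pc_p/p=\gamma\log\log R+O(\log\tau)$.
\end{proof}

\subsection{The mean square of the mollifier}
Since $2R^2<q$, orthogonality gives $\sum^+|\Mc(\chi)|^2\leqslant q\sum_d\lambda_d^2/d$. By \eqref{LambdaInt},
$$\sum_d\frac{\lambda_d^2}d=\int_{\R^4}\prod_{j=1}^4\phi(t_j)\prod_p\left(1+\frac{x_p(t_1,t_2)x_p(t_3,t_4)}p\right)dt.$$
This is $O(\log R)$, by \eqref{xp}, Lemma \ref{LemEuler} with $\gamma=1$, and the rapid decay of $\phi$.

\subsection{The fourth moment}
Let $\omega$ be as in Lemma \ref{LemAFE1}, and let $\omega^\flat$ be its restriction to $n\leqslant R^2\sqrt q$. Then $\sum_n|\omega(n)-\omega^\flat(n)|\ll q^{-10}$. Consider the Dirichlet convolutions
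$$\beta=\omega*\lambda*\lambda,\qquad\beta^\flat=\omega^\flat*\lambda*\lambda.$$
The sequence $\beta^\flat$ is supported on $n\leqslant R^6\sqrt q\leqslant q^{0.501}$. It satisfies $\beta^\flat(n)\ll_\epsilon n^\epsilon$, because $\omega\ll1$ by \eqref{OmegaInt}. Let $I(z)$ be the left side of the formula in Theorem \ref{ThmBPRZ} for this sequence. Applying the inequality $|L(\chi,\frac12)|\leqslant2|A(\chi)|$ to two of the four $L$-factors, we find
$$\sump_\chi|\Xc(\chi)|^4\ll qI(0)+1.$$
The function $I$ is entire, so it is enough to show that $I(z)\ll1$ on the circle $|z|=\sigma/2$. On this circle, $q^{-2z}\ll1$ and $\zeta(1\pm2z)\ll\log R$. Moreover $Q_{\beta^\flat}(z)=Q_\beta(z)+O(q^{-5})$, since the kernel of $Q_\beta$ has modulus at most $1$ and $\sum_n|\beta(n)|\ll q$. It therefore remains to prove that
\begin{equation}\label{QGoal}
Q_\beta(z)\ll\frac1{\log R}\qquad(|z|=\sigma/2).
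\end{equation}

For $\mathbf t=(t_0,\dots,t_4)\in\R^5$, let $\beta_{\mathbf t}$ be the multiplicative function defined by
$$\sum_{i\geqslant0}\beta_{\mathbf t}(p^i)y^i=\frac{(1-x_p(t_1,t_2)y)(1-x_p(t_3,t_4)y)}{1-p^{-u_0}y}.$$
By \eqref{OmegaInt}, \eqref{LambdaInt} and \eqref{xp},
$$\beta(n)=\int_{\R^5}\psi(t_0)\prod_{j=1}^4\phi(t_j)\,\beta_{\mathbf t}(n)\,d\mathbf t,\qquad|\beta_{\mathbf t}(p^i)|\leqslant16p^{-i\sigma}.$$
Thus $Q_\beta(z)$ is the integral over $(\mathbf t,\mathbf t')\in\R^{10}$, against a rapidly decaying weight, of the absolutely convergent product $\prod_pE_p$, where
$$E_p=\sum_{i,j\geqslant0}\frac{\beta_{\mathbf t}(p^i)\beta_{\mathbf t'}(p^j)}{p^{\max(i,j)+z|i-j|}}=1+\frac{c_p}p+O(p^{-2})$$
and
$$c_p=\big(\beta_{\mathbf t}(p)+\beta_{\mathbf t'}(p)\big)p^{-z}+\beta_{\mathbf t}(p)\beta_{\mathbf t'}(p)\ll p^{-\sigma/2}.$$
Let $\tau=2+\max_j\max(|t_j|,|t_j'|)$ and $p\leqslant R^{1/\tau}$. By \eqref{xp},
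$$\beta_{\mathbf t}(p)=p^{-u_0}-x_p(t_1,t_2)-x_p(t_3,t_4)=-1+O(\tau\sigma\log p),$$
and likewise for $\mathbf t'$. Hence $c_p=-2+1+O(\tau\sigma\log p)$. Lemma \ref{LemEuler} with $\gamma=-1$ gives $\prod_pE_p\ll\tau^{O(1)}/\log R$. Integrating over $(\mathbf t,\mathbf t')$ proves \eqref{QGoal}, and with it Theorem \ref{ThmFourth}. \qed

\section{Proof of Theorem \ref{ThmCubic}}

Let $d=\gcd(a,b,c)$. The map $\chi\mapsto\chi^d$ sends $\Hc$ onto a group of even characters of index at most $kd$, and its fibres have equal size. So the average in the theorem equals the corresponding average for this group and the exponents $a/d,b/d,c/d$. Since $kd(r/d)^3\leqslant kr^3$, we may assume that $\gcd(a,b,c)=1$.

\subsection{Opening the mollified product}
Let $X=q^{2-0.0012}$. We have
$$\Mc(\chi^a)\Mc(\chi^b)\Mc(\chi^c)=\sum_{d_1,d_2,d_3\leqslant R^2}\frac{\lambda_{d_1}\lambda_{d_2}\lambda_{d_3}}{\sqrt{d_1d_2d_3}}\,\chi(d_1^ad_2^bd_3^c).$$
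For $\chi\in\Hc^*$, multiply the term $(d_1,d_2,d_3)$ by the identity of Lemma \ref{LemAFE3} with $Z=X/(d_1d_2d_3)$. In the first sum, the weight and the character then depend only on $d_1l$, $d_2m$ and $d_3n$. Taking these products as new variables, we obtain the exact formula
$$\Xc(\chi^a)\Xc(\chi^b)\Xc(\chi^c)=\mathcal S_1(\chi)+\mathcal S_2(\chi),$$
where
\begin{align*}
\mathcal S_1(\chi)&=\sum_{l,m,n}\frac{\theta(l)\theta(m)\theta(n)}{\sqrt{lmn}}\,\chi(l^am^bn^c)\,V\left(\frac{lmn}X\right),\\
\mathcal S_2(\chi)&=\varepsilon(\chi^a)\varepsilon(\chi^b)\varepsilon(\chi^c)\sum_{d_1,d_2,d_3}\frac{\lambda_{d_1}\lambda_{d_2}\lambda_{d_3}\chi(d_1^ad_2^bd_3^c)}{\sqrt{d_1d_2d_3}}\sum_{l,m,n}\frac{\overline\chi(l^am^bn^c)}{\sqrt{lmn}}V^*\left(\frac{lmn}{X_{\mathbf d}}\right),
\end{align*}
and $X_{\mathbf d}=d_1d_2d_3\,q^3/X\leqslant q^{1.0018}$.

These two sums are defined for every $\chi$. The divisor bound gives
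\begin{equation}\label{LambdaSum}
\sum_d\frac{|\lambda_d|}{\sqrt d}\ll Rq^\delta,
\end{equation}
as well as $\mathcal S_1(\chi)\ll X^{1/2}q^\delta$ and $\mathcal S_2(\chi)\ll q^{0.51}$. At most $r$ characters of $\Hc$ lie outside $\Hc^*$, and $|\Hc|=(q-1)/k$. Hence
\begin{equation}\label{Completed}
\frac1{|\Hc|}\sum_{\chi\in\Hc^*}\Xc(\chi^a)\Xc(\chi^b)\Xc(\chi^c)=\frac1{|\Hc|}\sum_{\chi\in\Hc}\big(\mathcal S_1(\chi)+\mathcal S_2(\chi)\big)+O\big(krq^{-0.0006+\delta}\big).
\end{equation}

\subsection{The positive term}
The annihilator of $\Hc$ in $\Fq^\times$ is the group of $k$-th roots of unity. By orthogonality,
\begin{equation}\label{Positive}
\frac1{|\Hc|}\sum_{\chi\in\Hc}\mathcal S_1(\chi)=\sum_{(l^am^bn^c)^k\equiv1\ (\mathrm{mod}\ q)}\frac{\theta(l)\theta(m)\theta(n)}{\sqrt{lmn}}V\left(\frac{lmn}X\right)\geqslant1.
\end{equation}
Indeed, every term is non-negative by \eqref{Theta}, and the term $l=m=n=1$ equals $1$.

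\subsection{The dual term}
Opening the Gauss sums, we find for every $x\in\Fq$ that
$$\frac1{|\Hc|}\sum_{\chi\in\Hc}\varepsilon(\chi^a)\varepsilon(\chi^b)\varepsilon(\chi^c)\overline\chi(x)=\frac1{\sqrt q}\sum_{\xi^k=1}K(\xi x).$$
Together with \eqref{LambdaSum}, this gives
\begin{equation}\label{Dual}
\frac1{|\Hc|}\sum_{\chi\in\Hc}\mathcal S_2(\chi)\ll\frac{kR^3q^{3\delta}}{\sqrt q}\max_{\mathbf d}\max_{u\in\Fq^\times}\bigg|\sum_{l,m,n}\frac{K(ul^am^bn^c)}{\sqrt{lmn}}V^*\left(\frac{lmn}{X_{\mathbf d}}\right)\bigg|.
\end{equation}

Fix a smooth function $W$, supported in $[\frac12,2]$, such that $\sum_{i\geqslant0}W(n/2^i)=1$ for $n\geqslant1$. Use it to localize $l,m,n$ at powers of two $L,M,N$. Since $X_{\mathbf d}\leqslant q^{1.0018}$ and $V^*$ decays rapidly, the boxes with $LMN>q^{1.002}$ contribute $O(1)$ in total.

There remain $O(\log^3q)$ boxes. In each of them, insert \eqref{DefVstar} and move the contour to $\operatorname{Re}s=\delta$. The part with $|\operatorname{Im}s|>q^\delta$ is negligible, by the decay of $G$. For the other values of $s$, the functions $W_i(x)=W(x)x^{-1/2-s}$ satisfy the hypotheses of Proposition \ref{PropTri}. So each box contributes
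$$\ll X_{\mathbf d}^\delta\,(LMN)^{-1/2}\cdot r^3(LMN)^{1/2}q^{1/2-0.001}.$$
The sum over $l,m,n$ in \eqref{Dual} is therefore $O(r^3q^{1/2-0.001+3\delta})$. Since $R^3=q^{0.0003}$, we conclude that
\begin{equation}\label{DualFinal}
\frac1{|\Hc|}\sum_{\chi\in\Hc}\mathcal S_2(\chi)\ll kr^3q^{-0.0007+6\delta}.
\end{equation}
Theorem \ref{ThmCubic} follows from \eqref{Completed}, \eqref{Positive} and \eqref{DualFinal}. \qed

\end{document}
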